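\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}_c}

\title{Mountain pass solutions with prescribed mass for $L^2$-supercritical Neumann problems: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the problem
\[
-\Delta u+\lambda u=f(u)\ \text{ in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega,\qquad
\int_\Omega u^2\,dx=c,
\]
on a smooth bounded domain $\Omega\subset\R^N$, $N\ge3$, with $f$ mass supercritical at infinity. Chang, R\u adulescu and Zhang obtained a solution of mountain pass type for every small $c>0$ from the monotonicity trick, Morse index estimates and a blow-up analysis. We give a short proof of their theorem that uses none of these tools. Any function of large $L^p$ norm can be moved downhill on the mass constraint by multiplying it by an explicit trigonometric weight. Consequently, the top part of almost optimal paths can be confined to a fixed bounded set, and the ordinary deformation lemma applies. The argument shows that, for any mass and any two endpoints with a mountain pass geometry, the minimax level is a critical value.
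\end{abstract}

\smallskip
{\small\noindent\textbf{Key Words:} Normalized solutions; Nonlinear Schr\"odinger equation; Neumann boundary conditions; Mountain pass theorem; Bounded Palais--Smale sequences.\\
\textbf{2020 Mathematics Subject Classification:} 35A15, 35J20, 35J60, 35Q55}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain with outer unit normal $\nu$, and let $c>0$. We look for pairs $(u,\lambda)\in H^1(\Omega)\times\R$ that solve, in the weak sense,
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+\lambda u=f(u)&\text{in }\Omega,\\[2pt]
\dfrac{\partial u}{\partial\nu}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and have prescribed mass
\begin{equation}\label{mass}
\int_\Omega u^2\,dx=c.
\end{equation}
Our purpose is to give a new proof of the existence theorem of Chang, R\u adulescu and Zhang \cite{CRZ} for this problem. The proof has three features:
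\begin{itemize}
\item[(i)] It works with the energy functional itself, and no approximating problem is introduced.
\item[(ii)] It needs no Morse index, blow-up analysis, Liouville theorem or elliptic regularity.
\item[(iii)] Apart from the Sobolev and Rellich embeddings, the only result quoted is the deformation lemma for $C^1$ functionals.
\end{itemize}

Problem \eqref{eq}--\eqref{mass} describes standing waves of given mass for the nonlinear Schr\"odinger equation. It also arises from ergodic Mean Field Games with quadratic Hamiltonian, see \cite{CCV}. Its solutions, called normalized solutions, are the critical points of
\[
J(u):=\frac12\int_\Omega|\nabla u|^2\,dx-\int_\Omega F(u)\,dx
\quad\text{on}\quad
\Sc:=\Big\{u\in H^1(\Omega):\int_\Omega u^2\,dx=c\Big\},
\]
where $F(t):=\int_0^tf(s)\,ds$, and $\lambda$ is the Lagrange multiplier. Put $2_*:=2+\frac4N$ and $2^*:=\frac{2N}{N-2}$. If $F$ grows like $|t|^p$ with $2_*<p<2^*$, then $J$ is not bounded below on $\Sc$, and the main difficulty is to find a bounded Palais--Smale sequence.

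On $\R^N$, Jeanjean \cite{J97} overcame this difficulty with mass preserving dilations, which are not available on a bounded domain. For Dirichlet conditions, Noris, Tavares and Verzini \cite{NTV} treated the ball. Pierotti and Verzini \cite{PV} treated general domains, using a blow-up analysis of solutions with bounded Morse index in the spirit of \cite{EP}. For Neumann conditions and pure powers, Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} constructed concentrating solutions of small mass.

The closest work to ours is \cite{CRZ}. It follows a scheme developed in \cite{BCJS,CJS}. One embeds $J$ in a family $J_\rho$, and a version of the monotonicity trick with second order information gives, for almost every $\rho$, a critical point of Morse index at most two. One then lets $\rho\to1$ and rules out blow-up. In \cite{CRZ} this last step involves Liouville theorems in the space and the half-space, a reflection across $\partial\Omega$, and uniform exponential decay estimates. The same scheme underlies the recent papers \cite{CaJ,CLSZ,HIJ}. By a different, penalization method, Alves, He and Ji \cite{AHJ} found nonconstant solutions of \eqref{eq}--\eqref{mass} for small $c$. Their theorem requires $f$ to be odd and to satisfy a global monotonicity or Ambrosetti--Rabinowitz condition, and it does not concern the mountain pass level of $J$ on $\Sc$.

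We work under exactly the assumptions of \cite{CRZ}:
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$ and $f(t)/t\to0$ as $t\to0$;
\item[$(f_2)$] $f(t)/(|t|^{p-2}t)\to a_0$ as $|t|\to\infty$, for some $p\in(2_*,2^*)$ and $a_0>0$;
\item[$(f_3)$] $f'(t)\ge\mu|t|^{p-2}$ for $|t|\ge M$, for some $\mu\ge a_0(p-1)$ and $M>0$.
\end{itemize}
The sphere $\Sc$ is path connected. For $w_1,w_2\in\Sc$ we set
\[
\Gamma:=\{\gamma\in C([0,1],\Sc):\gamma(0)=w_1,\ \gamma(1)=w_2\},\qquad
m(w_1,w_2):=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}J(\gamma(t)).
\]
A solution $(u,\lambda)$ is \emph{of mountain pass type} if $J(u)=m(w_1,w_2)$ for some $w_1,w_2\in\Sc$ with
\begin{equation}\label{geom}
m(w_1,w_2)>\max\{J(w_1),J(w_2)\}.
\end{equation}

The following is the main theorem of \cite{CRZ}.

\begin{theorem}\label{main}
Assume $(f_1)$--$(f_3)$. There is $c^*>0$ such that, whenever $0<c<c^*$, problem \eqref{eq}--\eqref{mass} admits a solution $(u,\lambda)\in H^1(\Omega)\times\R$ of mountain pass type. Moreover, $u$ is not constant.
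\end{theorem}

We deduce it from a statement in which neither the mass nor the endpoints are restricted.

\begin{theorem}\label{general}
Assume $(f_1)$--$(f_3)$. Let $c>0$ and let $w_1,w_2\in\Sc$ satisfy \eqref{geom}. Then problem \eqref{eq}--\eqref{mass} admits a solution $(u,\lambda)$ with $J(u)=m(w_1,w_2)$.
\end{theorem}

\begin{remark}
Theorem \ref{general} applies in particular to the endpoints chosen in \cite[Lemma 2.3]{CRZ}, so it yields a solution at the very level considered there. Note also that $(f_1)$--$(f_3)$ give no upper bound on $f'$. Accordingly, we only use that $J$ is of class $C^1$.
\end{remark}

The idea of the proof is to change the paths instead of estimating solutions. Let $u\in\Sc$ and let $h$ be a bounded smooth function with $\int_\Omega hu^2\,dx=0$. The curve $u_t=u\sqrt{1+th}$ stays in $\Sc$. Along it, the kinetic energy is affine in $t$, up to an error of order $t^2\|\nabla h\|_\infty^2$. The potential energy $-\int_\Omega F(u_t)\,dx$ is concave up to lower order terms, with a gain of order $t^2\int_\Omega h^2|u|^p\,dx$. When $\|u\|_p$ is large, the condition $p>2_*$ allows us to choose a trigonometric $h$ for which the gain dominates the error. Then $J$ drops by a large amount in one of the two directions $\pm h$, with no barrier to cross. Hence a path gains nothing by travelling far from the origin at high energy.

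Several ingredients are borrowed. Obtaining a bounded Palais--Smale sequence from paths whose top part is bounded goes back to Struwe \cite{Struwe} and Jeanjean \cite{J99}, who produce such paths for almost every value of a parameter. Viewing the energy as a function of the density $u^2$ is classical, see \cite{BBL}. Variations of the form $hu$ are a standard tool for solutions of finite Morse index \cite{BL,Farina}. The average used to select $h$ is the one in Wiener's lemma on the atoms of a measure \cite{Katz}. As far as we know, their combination into a deformation of the minimax paths is new.

The paper is arranged as follows. Section \ref{sec2} checks the mountain pass geometry for small mass. Section \ref{sec3} constructs two explicit paths through functions of large norm. These are used in Section \ref{sec4} to obtain a bounded Palais--Smale sequence, and Section \ref{sec5} concludes the proofs. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|$ for that of $H^1(\Omega)$. Throughout, $(f_1)$--$(f_3)$ are assumed and a point $x_0\in\Omega$ is fixed.

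\section{Mountain pass geometry}\label{sec2}

Set $a:=a_0/p$. By $(f_1)$--$(f_2)$, for every $\epsilon>0$ there is $C_\epsilon>0$ such that, for all $t\in\R$,
\begin{equation}\label{growth}
|f(t)|\le\epsilon|t|+C_\epsilon|t|^{p-1},\qquad
\big|F(t)-a|t|^p\big|\le\epsilon|t|^p+C_\epsilon.
\end{equation}
In particular $J\in C^1(H^1(\Omega))$, and
\begin{equation}\label{coerc}
\|\nabla u\|_2^2\le2J(u)+C\big(1+\|u\|_p^p\big)\qquad\text{for all }u\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{MP}
Let $u_c:=(c/|\Omega|)^{1/2}$. There is $c^*>0$ such that, for each $c\in(0,c^*)$, some $w_2\in\Sc$ satisfies
\[
m(u_c,w_2)>\max\{J(u_c),J(-u_c),J(w_2)\}.
\]
\end{lemma}

\begin{proof}
Let $u\in\Sc$ with $\|\nabla u\|_2^2\le c$, so that $\|u\|^2\le2c$. By \eqref{growth} and the Sobolev inequality, there is $C$ independent of $c$ such that
\[
\Big|\int_\Omega F(u)\,dx\Big|\le\frac{c}{16}+Cc^{p/2}.
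\]
This is at most $c/8$ if $c<c^*$ and $c^*$ is small. Hence $J(\pm u_c)\le c/8$, while $J(u)\ge3c/8$ for all $u\in\Sc$ with $\|\nabla u\|_2^2=c$.

Take $\varphi\in C_c^\infty(\R^N)$ with $\int_{\R^N}\varphi^2\,dx=c$, and let $\varphi_n(x):=n^{N/2}\varphi(n(x-x_0))$. For large $n$ we have $\varphi_n\in\Sc$ and $\|\nabla\varphi_n\|_2^2>c$. By \eqref{growth},
\[
J(\varphi_n)\le\frac{n^2}{2}\int_{\R^N}|\nabla\varphi|^2\,dx-\frac a2\,n^{\frac{N(p-2)}2}\int_{\R^N}|\varphi|^p\,dx+C\to-\infty,
\]
because $N(p-2)>4$. Choose $w_2=\varphi_n$ with $n$ so large that also $J(w_2)<0$. Every path in $\Sc$ from $u_c$ to $w_2$ meets the set $\{\|\nabla u\|_2^2=c\}$. Therefore $m(u_c,w_2)\ge3c/8$.
\end{proof}

\section{Paths through functions of large norm}\label{sec3}

In this section $c>0$ is arbitrary and fixed. Since $p>2_*$, we can fix $\beta$ with $\frac{2}{N(p-2)}<\beta<\frac12$. To a large parameter $R$ we associate the frequency $r:=R^\beta$. The choice of $\beta$ gives
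\begin{equation}\label{scale}
r^2=o(R),\qquad\omega(R):=R^{\frac2p}\,r^{-\frac{N(p-2)}p}\to0\qquad\text{as }R\to\infty.
\end{equation}
All constants, all $o(\cdot)$ terms and all thresholds for $R$ below are independent of the functions $u,v\in\Sc$ under consideration.

We first select the weight.

\begin{lemma}\label{weight}
Let $R$ be large and let $u\in\Sc$ satisfy $\|u\|_p^p=R$. Then there is $h\in C^\infty(\R^N,\R)$ such that
\begin{equation}\label{h}
\int_\Omega hu^2\,dx=0,\qquad|h|\le\frac34,\qquad|\nabla h|^2\le Nr^2,\qquad\int_\Omega h^2|u|^p\,dx\ge\frac R{32}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(\xi):=\frac1c\int_\Omega e^{i\xi\cdot x}u(x)^2\,dx$ and $Q:=[-r,r]^N$. The mean value of $\xi\mapsto e^{i\xi\cdot x}$ over $Q$ is $K(rx)$, where $K(x):=\prod_{j=1}^N\frac{\sin x_j}{x_j}$. The exponent $q:=\frac p{p-2}$ is conjugate to $\frac p2$, and $K\in L^q(\R^N)$ because $q>1$. By Fubini's theorem and H\"older's inequality in the variable $x$,
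\[
\frac1{|Q|}\int_Q|\zeta(\xi)|^2\,d\xi
=\frac1{c^2}\int_\Omega\int_\Omega K(r(x-y))\,u(x)^2u(y)^2\,dx\,dy
\le\frac1c\,\|u\|_p^2\,r^{-\frac Nq}\|K\|_{L^q(\R^N)}=C\omega(R).
\]
By \eqref{scale}, for large $R$ there is $\xi\in Q$ with $|\zeta(\xi)|\le\frac12$. The complex function $g(x):=\frac12\big(e^{i\xi\cdot x}-\zeta(\xi)\big)$ then satisfies
\[
\int_\Omega gu^2\,dx=0,\qquad\frac14\le|g|\le\frac34,\qquad|\nabla g|^2=\frac{|\xi|^2}4\le Nr^2.
\]
Since $\int_\Omega|g|^2|u|^p\,dx\ge R/16$, either $h=\operatorname{Re}g$ or $h=\operatorname{Im}g$ satisfies \eqref{h}.
\end{proof}

The next lemma is the key step. It is the only place where $(f_3)$ is used.

\begin{lemma}\label{descent}
There is $\kappa>0$ with the following property. If $R$ is large and $u\in\Sc$ satisfies $\|u\|_p^p=R$, then there is a continuous path $(u_t)_{t\in[0,1]}$ in $\Sc$ with $u_0=u$ and
\[
\|u_t\|_p^p\le2^pR,\qquad J(u_t)\le J(u)-\kappa Rt^2\qquad\text{for all }t\in[0,1].
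\]
\end{lemma}

\begin{proof}
Take $h$ as in \eqref{h} and put
\[
u_t:=u\sqrt{1+th},\qquad t\in[0,1].
\]
Since $\frac14\le1+th\le\frac74$, this path is continuous in $H^1(\Omega)$ and $|u_t|\le2|u|$. It lies in $\Sc$ because $\int_\Omega hu^2\,dx=0$. For the kinetic term we have
\begin{equation}\label{kin}
\begin{split}
|\nabla u_t|^2&=(1+th)|\nabla u|^2+t\,u\nabla u\cdot\nabla h+\frac{t^2u^2|\nabla h|^2}{4(1+th)}\\
&\le|\nabla u|^2+t\big(h|\nabla u|^2+u\nabla u\cdot\nabla h\big)+t^2Nr^2u^2.
\end{split}
\end{equation}

We turn to the potential term. As $\mu>a_0$, assumptions $(f_2)$--$(f_3)$ and the continuity of $f$ and $f'$ give $\delta,C>0$ such that
\[
f'(y)y^2-f(y)y\ge\delta|y|^p-C\qquad\text{for all }y\in\R.
\]
For $\tau\in\R$, let $G(s):=F(\tau\sqrt s)$. Then $G'(1)=\frac12f(\tau)\tau$. Writing $y=\tau\sqrt s$, we find
\[
G''(s)=\frac{f'(y)y^2-f(y)y}{4s^2}\ge2\delta_1|\tau|^p-2C_1\qquad\text{for }s\in\Big[\frac14,\frac74\Big],
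\]
with $\delta_1,C_1>0$ depending only on $f$. Taylor's formula at $s=1$, with $\tau=u(x)$, gives
\begin{equation}\label{pot}
F(u_t)\ge F(u)+\frac t2\,hf(u)u+t^2h^2\big(\delta_1|u|^p-C_1\big)\qquad\text{a.e. in }\Omega.
\end{equation}

Integrating \eqref{kin} and \eqref{pot} and using \eqref{h}, we obtain
\[
J(u_t)\le J(u)+t\,\ell(h)-t^2\Big(\frac{\delta_1}{32}R-C_1|\Omega|-\frac{Nc}2r^2\Big),
\]
where
\[
\ell(h):=\frac12\int_\Omega\big(h|\nabla u|^2+u\nabla u\cdot\nabla h-hf(u)u\big)\,dx.
\]
The functional $\ell$ is linear, and $-h$ also satisfies \eqref{h}. So we may assume that $\ell(h)\le0$. Since $r^2=o(R)$, the lemma follows with $\kappa:=\delta_1/64$.
\end{proof}

To return to a prescribed endpoint, we need to join two of the low energy points just obtained. This is done by adding a narrow bump.

\begin{lemma}\label{join}
Let $\theta>0$ and $b\in\R$. If $R$ is large, then any two points $u,v$ of
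\[
D_R:=\{z\in\Sc:\|z\|_p^p\le2^pR,\ J(z)\le-\theta R\}
\]
are joined by a continuous path in $\Sc$ on which $J\le b$.
\end{lemma}

\begin{proof}
Fix a three-dimensional space $E\subset C_c^\infty(B_1(0))$. We can choose $\psi\in E$ with $\|\psi\|_{L^p(\R^N)}=1$ so that
\[
\phi(x):=4R^{\frac1p}r^{\frac Np}\,\psi(r(x-x_0))
\]
satisfies the two linear conditions
\begin{equation}\label{orth}
\int_\Omega|u|^{p-2}u\phi\,dx=\int_\Omega|v|^{p-2}v\phi\,dx=0.
\end{equation}
For large $R$, the support of $\phi$ lies in $\Omega$. All norms on $E$ are equivalent, so \eqref{scale} yields
\begin{equation}\label{bump}
\|\phi\|_p=4R^{\frac1p},\qquad\|\phi\|_2^2\le C\omega(R)=o(1),\qquad\|\nabla\phi\|_2^2\le Cr^2\omega(R)=o(R).
\end{equation}

Consider the polygonal line with successive vertices $u$, $u+\phi$, $v+\phi$, $v$. We claim that for each of its points $w$ there is $z\in\{u,v\}$ such that
\begin{equation}\label{poly}
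\|w\|_p\ge\|z\|_p,\qquad\|\nabla w\|_2\le\|\nabla z\|_2+\|\nabla\phi\|_2,\qquad\|w\|_2\le\sqrt c+\|\phi\|_2.
\end{equation}
On the first side take $z=u$. By \eqref{orth}, the convex function $s\mapsto\|u+s\phi\|_p^p$ has its minimum at $s=0$, which gives the first inequality. On the last side take $z=v$ and argue in the same way. On the middle side, $w=(1-s)u+sv+\phi$; let $z$ be one of $u,v$ for which $\|\nabla z\|_2$ is largest. Here $\|w\|_p\ge4R^{1/p}-2R^{1/p}\ge\|z\|_p$. In all cases, the other two inequalities follow from the triangle inequality.

In particular $w\ne0$. Setting $\sigma:=\sqrt c/\|w\|_2$, the points $\sigma w$ form a continuous path in $\Sc$ from $u$ to $v$. By \eqref{coerc} we have $\|\nabla z\|_2^2\le CR$. Hence \eqref{bump} and \eqref{poly} give
\[
\sigma\ge1-o(1),\qquad\|\nabla w\|_2^2\le\|\nabla z\|_2^2+o(R),\qquad\sigma^{p-2}\|w\|_p^p\ge\|z\|_p^p-o(R).
\]
Fix $\epsilon\in(0,a)$ with $2^{p+1}\epsilon\le\theta/2$. Applying \eqref{growth} first to $\sigma w$ and then to $z$, we get
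\begin{align*}
J(\sigma w)&\le\sigma^2\Big(\frac12\|\nabla w\|_2^2-(a-\epsilon)\sigma^{p-2}\|w\|_p^p\Big)+C_\epsilon|\Omega|\\
&\le\sigma^2\Big(J(z)+2\epsilon\|z\|_p^p+o(R)\Big)+C_\epsilon|\Omega|
\le\sigma^2\Big(-\frac\theta2R+o(R)\Big)+C_\epsilon|\Omega|.
\end{align*}
Since $\sigma^2\ge\frac12$ for large $R$, the right-hand side is at most $b$ once $R$ is large enough.
\end{proof}

\section{Existence of a bounded Palais--Smale sequence}\label{sec4}

Let $c>0$, let $w_1,w_2\in\Sc$ satisfy \eqref{geom}, and write $m:=m(w_1,w_2)$.

\begin{lemma}\label{paths}
There is a set $A\subset\Sc$, bounded in $H^1(\Omega)$, with the following property. For every $\epsilon\in(0,1)$ there is $\gamma\in\Gamma$ such that $\max_{[0,1]}J\circ\gamma\le m+\epsilon$ and
\[
\gamma(t)\in A\quad\text{or}\quad J(\gamma(t))\le m-1\qquad\text{for each }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Fix $R>\max\{\|w_1\|_p^p,\|w_2\|_p^p\}$ so large that $m+1\le\kappa R/2$, that Lemma \ref{descent} applies, and that Lemma \ref{join} applies with $\theta=\kappa/2$ and $b=m-1$. The set
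\[
A:=\{u\in\Sc:\|u\|_p^p\le2^pR,\ J(u)\le m+1\}
\]
is bounded by \eqref{coerc}.

Choose $\gamma_0\in\Gamma$ with $\max J\circ\gamma_0\le m+\epsilon$. If $\|\gamma_0(t)\|_p^p<R$ for all $t$, take $\gamma=\gamma_0$. Otherwise, let $t_1\le t_2$ be the first and the last time at which $\|\gamma_0(t)\|_p^p=R$. Then $\gamma_0(t)\in A$ for $t\in[0,t_1]\cup[t_2,1]$. For $j=1,2$, Lemma \ref{descent} gives a path in $A\cap\{J\le m+\epsilon\}$ from $\gamma_0(t_j)$ to a point $v_j$ with
\[
J(v_j)\le m+1-\kappa R\le-\frac\kappa2R.
\]
Thus $v_1,v_2\in D_R$, and Lemma \ref{join} joins them in $\Sc\cap\{J\le m-1\}$. We obtain $\gamma$ by replacing $\gamma_0|_{[t_1,t_2]}$ with the detour $\gamma_0(t_1)\to v_1\to v_2\to\gamma_0(t_2)$ and reparametrizing.
\end{proof}

Denote by $\|J'(u)\|_*$ the norm of the restriction of $J'(u)$ to the tangent space $T_u\Sc=\{\varphi\in H^1(\Omega):\int_\Omega u\varphi\,dx=0\}$. We recall the quantitative deformation lemma, which holds for every $C^1$ functional, in the form we need.

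\begin{lemma}[{\cite[Lemma 5.15]{Willem}}]\label{deform}
Let $A\subset\Sc$, $m\in\R$ and $\epsilon,d>0$. Suppose that $\|J'(u)\|_*\ge8\epsilon/d$ on
\[
U:=\{u\in\Sc:|J(u)-m|\le2\epsilon,\ \operatorname{dist}(u,A)\le2d\}.
\]
Then there is a continuous map $\eta:\Sc\to\Sc$ such that $\eta(u)=u$ for $u\notin U$, $J(\eta(u))\le J(u)$ for all $u\in\Sc$, and $J(\eta(u))\le m-\epsilon$ for all $u\in A$ with $J(u)\le m+\epsilon$.
\end{lemma}

\begin{proposition}\label{PS}
There is a sequence $\{u_n\}\subset\Sc$, bounded in $H^1(\Omega)$, such that $J(u_n)\to m$ and $\|J'(u_n)\|_*\to0$.
\end{proposition}

\begin{proof}
Let $\epsilon\in(0,1)$ satisfy $2\epsilon<m-\max\{J(w_1),J(w_2)\}$. Take $A$ and $\gamma$ from Lemma \ref{paths}, and put $d:=\sqrt\epsilon$. If the hypothesis of Lemma \ref{deform} held, then $\eta\circ\gamma$ would belong to $\Gamma$ and satisfy $\max J\circ\eta\circ\gamma\le m-\epsilon$, against the definition of $m$. Hence some $u\in\Sc$ satisfies
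\[
|J(u)-m|\le2\epsilon,\qquad\operatorname{dist}(u,A)\le2\sqrt\epsilon,\qquad\|J'(u)\|_*<8\sqrt\epsilon.
\]
The bounded set $A$ does not depend on $\epsilon$, so it suffices to let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\{u_n\}$ be given by Proposition \ref{PS}. The numbers $\lambda_n:=-\frac1cJ'(u_n)u_n$ are bounded, by \eqref{growth}. For $\varphi\in H^1(\Omega)$, the function $\varphi-\frac1c\big(\int_\Omega u_n\varphi\,dx\big)u_n$ belongs to $T_{u_n}\Sc$ and has norm at most $C\|\varphi\|$. Applying $J'(u_n)$ to it, we obtain
\begin{equation}\label{weak}
\int_\Omega\big(\nabla u_n\cdot\nabla\varphi+\lambda_nu_n\varphi-f(u_n)\varphi\big)\,dx=o(1)\|\varphi\|,
\end{equation}
uniformly in $\varphi$. Along a subsequence, $\lambda_n\to\lambda$ and $u_n\rightharpoonup u$ in $H^1(\Omega)$. Since $p<2^*$, also $u_n\to u$ in $L^2(\Omega)$ and in $L^p(\Omega)$. The sequence $\{f(u_n)\}$ is bounded in $L^{p/(p-1)}(\Omega)$, so \eqref{weak} with $\varphi=u_n-u$ gives $\int_\Omega\nabla u_n\cdot\nabla(u_n-u)\,dx\to0$. Therefore $u_n\to u$ in $H^1(\Omega)$. It follows that $u\in\Sc$ and $J(u)=m(w_1,w_2)$. Passing to the limit in \eqref{weak} shows that $(u,\lambda)$ solves \eqref{eq}.
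\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c^*$ and $w_2$ from Lemma \ref{MP}, and let $w_1=u_c$. Then \eqref{geom} holds, and Theorem \ref{general} provides a solution $(u,\lambda)$ of mountain pass type with $J(u)=m(u_c,w_2)>J(\pm u_c)$. The only constants in $\Sc$ are $\pm u_c$, so $u$ is not constant.
\end{proof}

\begin{remark}
The paths of Section \ref{sec3} only involve multiplication by smooth functions, linear combinations, and the addition of a function in $C_c^\infty(\Omega)$. Hence Theorem \ref{general} holds, with the same proof, for Dirichlet conditions, that is, with $H_0^1(\Omega)$ in place of $H^1(\Omega)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHJ} C.O. Alves, Z. He, C. Ji, Existence and multiplicity of normalized solutions to a large class of elliptic equations on bounded domains with general boundary conditions, arXiv:2507.04624.

\bibitem{BL} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, \emph{Comm. Pure Appl. Math.} 45 (1992), 1205--1215.

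\bibitem{BBL} R. Benguria, H. Brezis, E.H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, \emph{Comm. Math. Phys.} 79 (1981), 167--180.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Bounded Palais--Smale sequences with Morse type information for some constrained functionals, \emph{Trans. Amer. Math. Soc.} 377 (2024), 4481--4517.

\bibitem{CaJ} P. Carrillo, L. Jeanjean, Normalized solutions to mass supercritical Schr\"odinger equations with radial potentials, arXiv:2603.06390.

\bibitem{CJS} X. Chang, L. Jeanjean, N. Soave, Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 933--959.

\bibitem{CLSZ} X. Chang, Y. Li, Y. Sato, Y. Zhang, Normalized solutions for a class of gradient-type Schr\"odinger systems under Neumann boundary conditions in bounded domains, arXiv:2607.11051.

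\bibitem{CRZ} X. Chang, V.D. R\u adulescu, Y. Zhang, Solutions with prescribed mass for $L^2$-supercritical NLS equations under Neumann boundary conditions, arXiv:2503.15858.

\bibitem{CCV} M. Cirant, A. Cosenza, G. Verzini, Ergodic mean field games: existence of local minimizers up to the Sobolev critical case, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{EP} P. Esposito, M. Petralla, Pointwise blow-up phenomena for a Dirichlet problem, \emph{Comm. Partial Differential Equations} 36 (2011), 1654--1682.

\bibitem{Farina} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007), 537--561.

\bibitem{HIJ} Z. He, N. Ikoma, C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

\bibitem{J97} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.

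\bibitem{J99} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.

\bibitem{Katz} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} 7 (2014), 1807--1838.

\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, \emph{J. Differential Equations} 275 (2021), 882--919.

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 133.

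\bibitem{Struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{Willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
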